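\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand\Open{\mathcal O}
\newcommand\real{\mathbb R}
\newcommand\nat{\mathbb N}
\newcommand\rat{\mathbb Q}
\newcommand\Lform{\mathcal L}
\newcommand\rast{\circledast}
\newcommand\Lb{\Lform^\flat}
\newcommand\Lr{\Lform^\rast}
\newcommand\Pred{\mathbf P}
\newcommand\PP{\Pred^\rast}
\newcommand\Psup{\Pred^\rast_{\mathrm{super}}}
\newcommand\Psub{\Pred^\rast_{\mathrm{sub}}}
\newcommand\HP{\mathcal H_v^{\perp\perp}\Psup}
\newcommand\QP{\mathcal Q_v^{\perp\perp}\Psub}
\newcommand\supX{\mathrm{sup}_X}
\newcommand\qus{\mathrm{qus}^\rast_X}
\newcommand\nim{\mathrm{nim}^\rast_X}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\cZ{\mathcal Z}
\newcommand\diff{\smallsetminus}
\newcommand\limp{\Rightarrow}

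\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemdef}[thm]{Lemma and Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Previsions and Local Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Goubault-Larrecq has represented the previsions on a space $X$ as a
  hyperspace over the superlinear previsions, under four assumptions on
  the cone of lower semicontinuous maps, plus compactness of $X$ in the
  normalized case.  We ask what is really needed.  The representation
  is a bijection if and only if a certain cone of lower semicontinuous
  maps is locally convex.  It is a homeomorphism if addition is also
  jointly continuous, and that condition is necessary whenever the
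  lattice of open sets is Scott sober.  On regular spaces, local
  convexity alone is necessary and sufficient.  The homeomorphism holds
  on all LCS-complete spaces, compact or not, and on some non-consonant
  spaces.  It holds on a Borel subspace of a Polish space exactly when
  that subspace is Polish.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a topological space and let $\Lform X$ be the cone of lower
semicontinuous maps from $X$ to $[0,\infty]$.  Previsions are the
Scott-continuous, positively homogeneous functionals on $\Lform X$.
They form a space $\PP X$, where $\rast$ is nothing, ``$\leq 1$'' or
``$1$'' according to whether we take all previsions, the subnormalized
ones or the normalized ones.  Goubault-Larrecq \cite{JP} describes
$\PP X$ in two ways.  His first isomorphism uses infima of sublinear
previsions, and is valid on every space.  His second isomorphism
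\cite[Theorem~7.21]{JP} uses suprema of superlinear previsions, and
says that a canonical map
\[
  \supX \colon \HP X \to \PP X
\]
is a homeomorphism.  It assumes that $\Lform X$ is \emph{convenient},
that is, topological, locally convex, locally convex-compact and sober,
and that $X$ is compact if $\rast$ is ``$1$''.  This is restrictive:
the only Polish spaces with a convenient cone are the locally compact
ones (Remark~\ref{rem:compare}).

Our aim is to find the range of validity of the second isomorphism.
The answer involves a cone $\Lr X$.  This is $\Lform X$, except in the
normalized case, where it consists of all lower semicontinuous maps
that are bounded from below.  We will prove the following, for every
$X$ and each value of $\rast$.
\begin{itemize}
\item The map $\supX$ is bijective if and only if $\Lr X$ is locally
  convex (Theorem~\ref{thm:bij}).  The description of previsions by
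  orthogonals has exactly the same range (Theorem~\ref{thm:orth}).
\item The cone $\Lr X$ is locally convex and topological if and only if
  $\supX$ is a homeomorphism and the lattice $\Open X$ of open sets is
  sober in its Scott topology (Theorem~\ref{thm:iso}).
\item For regular $X$, $\supX$ is a homeomorphism if and only if
  $\Lr X$ is locally convex (Corollary~\ref{corl:regular}).
\end{itemize}
In particular, local convex-compactness is not needed.  The isomorphism
extends to all LCS-complete spaces, and among co-analytic separable
metrizable spaces it characterizes the Polish ones.  Five countable
spaces will show that the conditions above are not automatic, that
neither implies the other, and that $\Lr X$ cannot be replaced by
$\Lform X$.  One of them satisfies the isomorphism without being
consonant, in contrast with the double hyperspace theorem of de Brecht
and Kawai \cite[Theorem~6.13]{dBK}.  One point is left open: we do not
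know whether $\supX$ can be a homeomorphism when $\Open X$ is not
sober.  This could only happen on a non-regular space.

When $\rast$ is nothing, the criterion for bijectivity is already in
\cite[Remark~7.11]{JP}; see \cite{Bary} for general cones.  Sufficiency
of local convexity for bijectivity when $\rast$ is ``$\leq 1$'' is in
\cite[Lemma~7.10]{JP}.  Local convexity of $\Lform X$ and joint
continuity of its addition are discussed for their own sake in
\cite{Iso,Blog}, and we claim no priority for the mere fact that they
hold on $\odot$-consonant spaces or that they can fail.  Joint
continuity of the lattice operations of $\Open X$ has been studied by
Dolecki, Jordan and Mynard \cite{DM,DJM} and by Xu \cite{Xu}.

\emph{Outline.}  We fix notation in Section~\ref{sec:prelim}, and build
previsions from open sets in Section~\ref{sec:build}.
Section~\ref{sec:bij} settles bijectivity.  The technical core is
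Section~\ref{sec:poly}, where we find convex neighborhoods of polytopes
without any compactness in the cone.  The isomorphism theorem follows
in Section~\ref{sec:iso}.  Section~\ref{sec:spaces} applies it to
classes of spaces and gives the examples, and Section~\ref{sec:orth}
deals with orthogonals.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Topology and order.}
Our reference is \cite{GHKLMS}.  Throughout, $X$ is a non-empty space,
with no separation axiom, and $\rast$ is nothing, ``$\leq 1$'' or
``$1$''.  The lattice $\Open X$, its finite powers, and all posets of
functions carry the Scott topology.  We write $\{g>t\}$ for
$\{x \in X \mid g(x)>t\}$, $\chi_U$ for the characteristic map of $U$,
$g \wedge t$ for $\min(g,t)$ and $g^+$ for $\max(g,0)$.  Real numbers
also denote constant maps, and $0\cdot\infty=0$.

We use two properties of sober spaces
\cite[Theorems II-1.20, II-1.21]{GHKLMS}.  By the Hofmann--Mislove
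theorem, a Scott-open filter $\cF$ of open sets contains every open
superset of $\bigcap \cF$.  A filtered intersection of compact
saturated sets is compact, and every open set that contains it contains
one of them.

Let $k \odot X$ be the sum of $k$ copies of $X$, so that
$\Open (k \odot X) = (\Open X)^k$.  The space $X$ is \emph{consonant}
if, for every open $\cW \subseteq \Open X$ and every $U \in \cW$, there
is a compact $Q \subseteq U$ whose open neighborhoods are all in $\cW$.
It is \emph{$\odot$-consonant} if every $k \odot X$ is consonant.  It
is \emph{LCS-complete} if it is homeomorphic to a $G_\delta$ subspace
of a locally compact sober space.  Completely metrizable spaces,
quasi-Polish spaces and continuous dcpos are LCS-complete, and
LCS-complete spaces are $\odot$-consonant \cite[Lemma~13.2]{LCS}.

We say that $X$ has \emph{continuous unions} if binary union is
continuous for the product of the Scott topologies.  Since open subsets
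of $\Open X$ are upwards closed, this means that every open
neighborhood of $U \cup V$ contains a set $\cW_1 \cap \cW_2$, where
$\cW_1$ and $\cW_2$ are open neighborhoods of $U$ and $V$.  The same
then holds for non-empty finite unions.  Such spaces are called
compactly splittable in \cite{DJM}.  If $X$ has continuous unions, then
$\Open X$ is sober: an irreducible closed set is then closed under
binary unions, hence directed, hence has a largest element.

\subsection{Previsions.}
A \emph{prevision} is a Scott-continuous map
$P \colon \Lform X \to [0,\infty]$ such that $P(ah)=aP(h)$ for all real
$a \geq 0$.  It is \emph{superlinear} if $P(h+h') \geq P(h)+P(h')$,
\emph{sublinear} if the reverse inequality holds,
\emph{subnormalized} if $P(1+h) \leq 1+P(h)$, and \emph{normalized} if
$P(1+h)=1+P(h)$, each time for all $h,h'$.  The topology of $\PP X$ is
generated by the sets $[h>r]=\{P \mid P(h)>r\}$; those with $r=1$ form
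a subbase.  The superlinear and the sublinear previsions form subspaces
$\Psup X$ and $\Psub X$.

Following \cite[Definition~7.2]{JP}, $\HP X$ is the set of non-empty
intersections of sets $\{F \in \Psup X \mid F(h) \leq 1\}$.  Its
topology is generated by the sets
$\Diamond O=\{\cC \mid \cC \cap O \neq \emptyset\}$, with $O$ open in
$\Psup X$.  We let
\[
  \supX (\cC)(h)=\sup_{F \in \cC} F(h), \qquad
  \qus (P)=\{F \in \Psup X \mid F \leq P\}.
\]
The set $\qus(P)$ may be empty.  The following part of
\cite[Section~7]{JP} needs no assumption.

\begin{fact}
  \label{fact:basic}
  The map $\supX \colon \HP X \to \PP X$ is continuous, and
  $\qus(\supX(\cC))=\cC$ for all $\cC \in \HP X$.  Every non-empty set
  $\qus(P)$ is in $\HP X$.
\end{fact}
Indeed, $\supX^{-1}([h>1])=\Diamond [h>1]$.  The other claims hold
because, by homogeneity, $F \leq P$ if and only if $F(h) \leq 1$ for
every $h$ such that $P(h) \leq 1$.

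Thus $\supX$ is always injective, and when it is bijective its inverse
is $\qus$.  We say that \emph{the second isomorphism holds} on $X$ if
$\supX$ is a homeomorphism.

\subsection{Cones of functions.}
Let $\Lb X$ be the dcpo of lower semicontinuous maps from $X$ to
$\real \cup \{\infty\}$ that are bounded from below.  We define
\[
  \Lr X = \Lb X \ \text{ if $\rast$ is ``$1$''}, \qquad
  \Lr X = \Lform X \ \text{ otherwise.}
\]
We call $\Lr X$ \emph{locally convex} if every point has a base of
convex open neighborhoods, and \emph{topological} if addition is
jointly continuous.  The map $g \mapsto g^+$ is a continuous retraction
of $\Lb X$ onto $\Lform X$.  Hence $\Lform X$ is a subspace of $\Lb X$,
and local convexity of $\Lr X$ always implies that of $\Lform X$.  Real
translations and positive multiples are homeomorphisms of $\Lb X$.

A function is \emph{simple} if it takes finitely many values, all of
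them finite.  Each element of $\Lr X$ is the supremum of an increasing
sequence of simple elements.  It is therefore enough to check local
convexity, or continuity of addition, at simple functions.

A normalized prevision $P$ extends to $\Lb X$ by $P(g)=P(g+M)-M$, for
any large enough $M$.  We use this extension silently.  It is
Scott-continuous and positively homogeneous, commutes with real
translations, and is superlinear if $P$ is.

\section{Building previsions from open sets}
\label{sec:build}

Normalized previsions have an additive analogue of the Minkowski
functional.

\begin{lemdef}
  \label{lem:N}
  Let $\cC$ be a non-empty open subset of $\Lb X$, closed under
  positive multiples and not containing $0$.  Then
  $N^\cC(g)=\sup \{t \in \real \mid g-t \in \cC\}$ defines a normalized
  prevision, and $N^\cC(g)>t$ if and only if $g-t \in \cC$.  If $\cC$
  is convex, then $N^\cC$ is superlinear.
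\end{lemdef}
\begin{proof}
  The set $\cC$ contains a simple function, hence a constant.  It
  follows that the real constants in $\cC$ are exactly the positive
  ones.  So $N^\cC(0)=0$ and $N^\cC(g) \geq \inf g$.  Since $\cC$ is
  open and $g-t=\sup_{s>t}(g-s)$, we obtain the stated equivalence,
  which gives Scott-continuity.  Homogeneity and normalization are
  immediate.  If $\cC$ is convex, it is closed under addition, and then
  $N^\cC$ is superlinear.
\end{proof}

Call an open subset $\cW$ of $\Open X$ \emph{proper} if $X \in \cW$ and
$\emptyset \notin \cW$.  Taking $\cC=\{g \mid \{g>0\} \in \cW\}$, we
obtain a normalized prevision $P_\cW$ such that, for all real $t$,
\begin{equation}
  \label{eq:PW}
  P_\cW(g)>t \quad\text{if and only if}\quad \{g>t\} \in \cW.
\end{equation}

\begin{lem}
  \label{lem:below}
  Let $P \in \PP X$ and $r>0$.  Let $\cV$ be a non-empty convex open
  subset of $\Lr X$ on which $P>r$.  There is an $F \in \Psup X$ such
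  that $F \leq P$ and $F>r$ on $\cV$.
\end{lem}
\begin{proof}
  By rescaling $\cV$, we may assume $r=1$.  If $\rast$ is nothing, take
  the upper Minkowski functional of $\cV$ \cite[Section~7]{Keimel}.  If
  $\rast$ is ``$\leq 1$'', the statement is \cite[Lemma~4.2~(2)]{JP}.
  If $\rast$ is ``$1$'', let $\cC=\bigcup_{b>0} b(\cV-1)$.  This set is
  open and convex, and $P>0$ on it.  We take $F=N^\cC$.
\end{proof}

The next lemma goes in the opposite direction.  It recovers an
arbitrary neighborhood from a \emph{normalized} prevision.

\begin{lem}
  \label{lem:local}
  Let $h \in \Lb X$ be simple, with maximum $M$, and let $\cU$ be an
  open neighborhood of $h$ in $\Lb X$.  There are a normalized
  prevision $P$ and a real number $r<P(h)$ such that every
  $g \in \Lb X$ with $g \leq M$ and $P(g)>r$ is in $\cU$.
\end{lem}
\begin{proof}
  Up to a translation, $M=0$.  Pick $x$ such that $h(x)=0$.  Since
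  $h \leq 0$, $h$ is the directed supremum of the maps $Bh-\kappa$ with
  $B>1$ and $\kappa>0$.  We fix one of them that is in $\cU$, and let
  \[
    \cU'=\{u \mid B(u \wedge 0)-\kappa \in \cU,\ u(x)+\kappa>\kappa/B\},
    \qquad \cC=\bigcup_{b>0} b(\cU'+\kappa).
  \]
  Then $\cU'$ is an open neighborhood of $h$, and all elements of $\cC$
  are positive at $x$.  Let $P=N^\cC$ and $r=-\kappa$, so that
  $P(h)>r$.

  If $g \leq 0$ and $P(g)>r$, then $g+\kappa=b(u+\kappa)$ for some
  $b>0$ and $u \in \cU'$.  Evaluating at $x$ gives $b<B$.  Therefore
  $g \geq bu-\kappa \geq B(u \wedge 0)-\kappa$, and $g \in \cU$.
\end{proof}

\section{Suprema of superlinear previsions}
\label{sec:bij}

\begin{thm}[Bijectivity]
  \label{thm:bij}
  For every $X$ and $\rast$, the following are equivalent:
  \begin{enumerate}
  \item $\Lr X$ is locally convex;
  \item every $P \in \PP X$ is the pointwise supremum of a non-empty
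    subset of $\Psup X$;
  \item $\supX \colon \HP X \to \PP X$ is bijective.
  \end{enumerate}
\end{thm}
\begin{proof}
  Items (2) and (3) are equivalent by Fact~\ref{fact:basic}.

  $(1) \limp (2)$.  Let $h \in \Lform X$ and $0<r<P(h)$.  Some convex
  open neighborhood of $h$ is contained in $\{g \mid P(g)>r\}$, so
  Lemma~\ref{lem:below} gives an $F \in \qus(P)$ with $F(h)>r$.  If
  $\rast$ is ``$1$'', the case $h=1$ shows that $\qus(P)$ is non-empty.
  Otherwise $\qus(P)$ contains the zero prevision.

  $(2) \limp (1)$.  Let $\cU$ be an open neighborhood of a simple
  function $h$ in $\Lr X$.  We apply Lemma~\ref{lem:local} to $\cU$, or
  to $\{g \mid g^+ \in \cU\}$ if $\Lr X=\Lform X$, and obtain $M$, $P$
  and $r$.  Being normalized, $P$ is in $\PP X$.  By (2), there is an
  $F \in \Psup X$ with $F \leq P$ and $F(h)>r$.  (If $h$ takes negative
  values, then $\rast$ is ``$1$'', and we first add a constant to $h$.)
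  The set $\{g \in \Lr X \mid F(g \wedge M)>r\}$ is an open
  neighborhood of $h$.  It is convex, because $g \mapsto g \wedge M$ is
  concave and $F$ is monotonic and concave.  For each of its elements
  $g$, we have $g \wedge M \in \cU$, hence $g \in \cU$.
\end{proof}

\begin{corollary}
  \label{corl:gauge}
  Let $\Lr X$ be locally convex, $\cW$ be a proper open subset of
  $\Open X$, $U \in \cW$ and $\epsilon>0$.  There is a $G \in \Psup X$
  such that $G \leq P_\cW$ and $G(\chi_U)>1-\epsilon$.
\end{corollary}
\begin{proof}
  By \eqref{eq:PW}, $P_\cW(\chi_U)=1$.  Apply Theorem~\ref{thm:bij}.
\end{proof}

\section{Convex neighborhoods of polytopes}
\label{sec:poly}

Continuity of $\qus$ requires convex neighborhoods of polytopes, not
only of points.  In \cite{JP} they come from local convex-compactness.
We will instead describe neighborhoods through level sets, and control
each level set by Corollary~\ref{corl:gauge}.  We start with what
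averaging says about $\Open X$.

\begin{lem}
  \label{lem:meet}
  Let $\Lform X$ be locally convex.  For every open neighborhood $\cW$
  of $U$ in $\Open X$, there is an open neighborhood $\cN$ of $U$ such
  that $B_1 \cap B_2 \in \cW$ for all $B_1,B_2 \in \cN$.
\end{lem}
\begin{proof}
  Let $\cV$ be a convex open neighborhood of $\chi_U$ contained in
  $\{g \mid \{g>\frac12\} \in \cW\}$.  Take
  $\cN=\{B \mid \chi_B \in \cV\}$, and note that
  $\{\frac12(\chi_{B_1}+\chi_{B_2})>\frac12\}=B_1 \cap B_2$.
\end{proof}

\begin{lem}
  \label{lem:chain}
  Let $\Lform X$ be locally convex.  Let $h \in \Lform X$ be simple,
  with non-zero values $v_1<\cdots<v_k$, and let $U_j=\{h \geq v_j\}$.
  For every open neighborhood $\cU$ of $h$, there are a $\delta>0$ and
  open neighborhoods $\cW_j$ of $U_j$ such that $\cU$ contains every
  $g \in \Lform X$ with $\{g>v_j-\delta\} \in \cW_j$ for all $j$.
\end{lem}
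\begin{proof}
  If $k=0$, then $\cU=\Lform X$.  Otherwise, we choose $0<\delta<v_1$
  so small that the open set
  \begin{equation}
    \label{eq:Z}
    \cZ=\{(V_1,\dots,V_k) \in (\Open X)^k \mid
    \max\nolimits_j (v_j-\delta)\chi_{V_j} \in \cU\}
  \end{equation}
  contains $(U_1,\dots,U_k)$.  It suffices to find the sets $\cW_j$ so
  that $\prod_j \cW_j \subseteq \cZ$.

  We change the heights of the levels, so that a defect on a single
  level survives averaging.  Let $\rho=1/(3k)$, $w_j=1-\rho^j$ and
  $\theta_j=1-2\rho^j$.  Then $w_0=0$ and $w_{j-1}<\theta_j<w_j$.  The
  function $f=\max_j w_j\chi_{U_j}$ satisfies $\{f>\theta_j\}=U_j$.
  Hence it has a convex open neighborhood $\cV$ such that
  $(\{g>\theta_j\})_j \in \cZ$ for all $g \in \cV$.  For
  $V \in \Open X$, let
  \[
    f_{j,V}=\min (f,\max(w_{j-1},\chi_V)).
  \]
  This is Scott-continuous in $V$, and $f_{j,U_j}=f$.  So
  $\cW_j=\{V \mid f_{j,V} \in \cV\}$ is an open neighborhood of $U_j$.

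  Given $V_j \in \cW_j$ for each $j$, the average
  $\bar f=\frac1k\sum_j f_{j,V_j}$ is in $\cV$.  Outside $V_j$, the
  $j$th term is at most $w_{j-1}$ and the others are at most $1$, so
  $\bar f \leq 1-\rho^{j-1}/k=1-3\rho^j<\theta_j$.  Thus
  $\{\bar f>\theta_j\} \subseteq V_j$ for all $j$, and
  $(V_1,\dots,V_k) \in \cZ$.
\end{proof}

In the normalized case, negative values can be handled separately.

\begin{lem}
  \label{lem:neg}
  Let $\Lr X$ be locally convex, $h \in \Lform X$ be simple, and $\cU$
  be an open neighborhood of $h$ in $\Lr X$.  There are an open
  neighborhood $\cU'$ of $h$ in $\Lform X$ and a convex open subset
  $\cV_0 \supseteq \Lform X$ of $\Lr X$ such that $\cU$ contains every
  $g \in \cV_0$ with $g^+ \in \cU'$.
\end{lem}
\begin{proof}
  This is trivial unless $\rast$ is ``$1$''.  In that case, let
  $\cV \subseteq \cU$ be a convex open neighborhood of $h$.  Choose
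  $\eta>0$ with $h-\eta \in \cV$, and then $0<w<1$ with
  $wh \leq (1-w)\eta$.  Let
  \[
    \cU'=\{u \in \Lform X \mid u-\eta \in \cV\}, \qquad
    \cV_0=\{g \in \Lb X \mid h+\tfrac1w (g \wedge 0) \in \cV\}.
  \]
  Both sets are open, and $\cV_0$ is convex since $g \mapsto g \wedge 0$
  is concave.  We conclude by the inequality
  $g \geq (1-w)(g^+-\eta)+w(h+\frac1w(g \wedge 0))$.
\end{proof}

Given simple functions $h_1,\dots,h_n \in \Lform X$, we write $A$ for
the finite set of vectors $(h_1(x),\dots,h_n(x))$, $x \in X$.  For
$p \in A$, the set $U_p=\bigcap_i \{h_i \geq p_i\}$ is open and
non-empty.  Let $\Delta_n$ be the simplex of probability vectors of
length $n$.  For $a \in \Delta_n$, let $h_a=\sum_i a_ih_i$ and
$a \cdot p=\sum_i a_ip_i$.

\begin{lem}
  \label{lem:key}
  Let $\Lr X$ be locally convex, and assume that $X$ has continuous
  unions.  Let $K \subseteq \Delta_n$ be compact and non-empty, and let
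  $\cU$ be an open subset of $\Lr X$ that contains $h_a$ for all
  $a \in K$.  There are a $\delta>0$, previsions $G_p \in \Psup X$ for
  $p \in A$, and a convex open set $\cV_0 \supseteq \Lform X$ such that:
  \begin{enumerate}
  \item $G_p(h_i)>p_i-\delta$ for all $p$ and $i$;
  \item if $a \in K$, $g \in \cV_0$, and $G_p(g)>a \cdot p-\delta$ for
    all $p$, then $g \in \cU$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Fix $c \in K$.  Lemma~\ref{lem:neg}, applied to $h_c$, gives sets
  $\cU'$ and $\cV_c \supseteq \Lform X$.  Lemma~\ref{lem:chain},
  applied to $h_c$ and $\cU'$, gives a number $\delta_c$ and
  neighborhoods $\cW_j$ of the level sets $\{h_c \geq v_j\}$.  Such a
  level set is the union of the sets $U_p$ with $c \cdot p \geq v_j$.
  By continuity of unions, there are open neighborhoods $\cW_{c,p}$ of
  $U_p$ such that
  $\bigcap \{\cW_{c,p} \mid c \cdot p \geq v_j\} \subseteq \cW_j$ for
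  every $j$.  When $c \cdot p \geq v_j$, the set $\{g^+>v_j-\delta_c\}$
  contains $\{g>c \cdot p-\delta_c\}$.  Consequently:
  \begin{equation}
    \label{eq:one}
    \text{if $g \in \cV_c$ and
      $\{g>c \cdot p-\delta_c\} \in \cW_{c,p}$ for all $p$, then
      $g \in \cU$.}
  \end{equation}

  By compactness, there is a finite set $C \subseteq K$ such that every
  $a \in K$ satisfies $\max_p |a \cdot p-c \cdot p|<\delta_c/2$ for
  some $c \in C$.  Let $\delta=\min_{c \in C}\delta_c/2$,
  $\cV_0=\bigcap_{c \in C}\cV_c$, and
  $\cW_p=\bigcap_{c \in C}\cW_{c,p} \diff \{\emptyset\}$.  Each $\cW_p$
  is a proper open neighborhood of $U_p$.  Choose $\epsilon>0$ such
  that $\epsilon p_i<\delta$ for all $p$ and $i$.  By
  Corollary~\ref{corl:gauge}, there are $G_p \leq P_{\cW_p}$ in
  $\Psup X$ with $G_p(\chi_{U_p})>1-\epsilon$.

  Item (1) follows from $h_i \geq p_i\chi_{U_p}$.  For (2), choose
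  $c \in C$ for $a$ as above.  Then
  $P_{\cW_p}(g)>a \cdot p-\delta>c \cdot p-\delta_c$ for all $p$, and
  we conclude by \eqref{eq:PW} and \eqref{eq:one}.
\end{proof}

\begin{prop}
  \label{prop:poly}
  Let $\Lr X$ be locally convex, and assume that $X$ has continuous
  unions.  Then:
  \begin{enumerate}
  \item every open subset of $\Lr X$ that contains the convex hull of
    simple functions $h_1,\dots,h_n \in \Lform X$ contains a convex
    open neighborhood of that convex hull;
  \item $\Lr X$ is topological.
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) Apply Lemma~\ref{lem:key} with $K=\Delta_n$, and consider
  \[
    \cV=\{g \in \cV_0 \mid \exists a \in \Delta_n,\ \forall p \in A,\
    G_p(g)>a \cdot p-\delta\}.
  \]
  This set is open, and it is convex because each $G_p$ is concave.  It
  contains each $h_i$ and is contained in the given open set, by the
  two items of the lemma.

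  (2) It suffices to show that $(g_1,g_2) \mapsto \frac12(g_1+g_2)$ is
  continuous at every pair $(h_1,h_2)$ of simple functions.  Up to a
  translation, they are in $\Lform X$.  Given an open neighborhood
  $\cU$ of $\frac12(h_1+h_2)$, apply Lemma~\ref{lem:key} with
  $K=\{(\frac12,\frac12)\}$.  For $i=1,2$, the set
  $\{g \in \cV_0 \mid \forall p,\ G_p(g)>p_i-\delta\}$ is an open
  neighborhood of $h_i$.  By concavity of $G_p$, the midpoint of two
  functions taken in those sets is in $\cU$.
\end{proof}

\section{The isomorphism $\PP X \cong \HP X$}
\label{sec:iso}

\begin{lem}
  \label{lem:cont}
  If $\Lr X$ is locally convex and $X$ has continuous unions, then
  $\qus \colon \PP X \to \HP X$ is continuous.
\end{lem}
\begin{proof}
  By Theorem~\ref{thm:bij}, $\qus$ takes non-empty values.  Since
  $\Diamond$ commutes with unions, it is enough to consider the open
  sets $\Diamond O$ with $O=\bigcap_{i=1}^n [h_i>1]$ and $n \geq 1$.
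  Assume that $\qus(P_0)$ meets $O$ at $F_0$.  Replacing each $h_i$ by
  a smaller function, we may assume it simple.

  We round coefficients as in \cite[Lemma~7.8]{JP}.  Choose $N>n$ with
  $(1-n/N)\min_i F_0(h_i)>1$.  Let $S$ be the finite set of functions
  $\sum_i \frac{\lfloor Na_i \rfloor}{N}h_i$, $a \in \Delta_n$.  By
  superlinearity, $P_0(k) \geq F_0(k)>1$ for all $k \in S$, so
  $\bigcap_{k \in S}[k>1]$ is an open neighborhood of $P_0$.  Any $P$
  in that neighborhood exceeds $1$ on the convex hull of
  $h_1,\dots,h_n$, by monotonicity.  Proposition~\ref{prop:poly}~(1)
  gives a convex open set that contains each $h_i$ and on which $P>1$.
  By Lemma~\ref{lem:below}, $\qus(P)$ meets $O$.
\end{proof}

We turn to the converse.  For $U,V \in \Open X$, let $\cF(U,V)$ be the
filter of open subsets of $\Open X$ generated by the open neighborhoods
of $U$ and those of $V$.  Thus $X$ has continuous unions if and only if
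$\cF(U,V)$ always contains all open neighborhoods of $U \cup V$.

\begin{lem}
  \label{lem:filter}
  Assume that the second isomorphism holds on $X$, and let
  $U,V \in \Open X$ be incomparable.  Every $\cN \in \cF(U,V)$ has a
  finite subset $E$ such that all open supersets of $E$ are in
  $\cF(U,V)$.
\end{lem}
\begin{proof}
  Pick $x \in U \diff V$ and $y \in V \diff U$.  We have
  $\cN \supseteq \cN_1 \cap \cN_2$ for some open neighborhoods $\cN_1$
  of $U$ and $\cN_2$ of $V$.  Shrinking them, we may assume that all
  members of $\cN_1$ contain $x$ and all members of $\cN_2$ contain
  $y$.  By Theorem~\ref{thm:bij} and Corollary~\ref{corl:gauge}, there
  are $G_1 \leq P_{\cN_1}$ and $G_2 \leq P_{\cN_2}$ in $\Psup X$ with
  $G_1(\chi_U)>\frac12$ and $G_2(\chi_V)>\frac12$.  Then
  $F_0=\frac12(G_1+G_2)$ is in the open subset
  $O=[\chi_U>\frac14] \cap [\chi_V>\frac14]$ of $\Psup X$.

  Since $\qus$ is continuous at $F_0$, there are finitely many
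  $k_j \in \Lform X$ with $F_0(k_j)>1$ such that $\qus(P)$ meets $O$
  for every $P \in \bigcap_j [k_j>1]$.  Choose real numbers
  $s_j<G_1(k_j)$ and $t_j<G_2(k_j)$ with $s_j+t_j>2$.  By
  \eqref{eq:PW}, $\{k_j>s_j\} \in \cN_1$ and $\{k_j>t_j\} \in \cN_2$.
  In particular $k_j(x)>s_j$ and $k_j(y)>t_j$.  Let $E$ consist of $X$
  and of the sets $\{k_j>\min(s_j,t_j)\}$.  Then
  $E \subseteq \cN_1 \cap \cN_2$.

  Let $\cW \supseteq E$ be open.  If $\emptyset \in \cW$, then $\cW$ is
  all of $\Open X$ and we are done.  Otherwise,
  \[
    P(g)=\tfrac12 \bigl(P_\cW(g)+\max(g(x),g(y))\bigr)
  \]
  defines a normalized prevision, and
  $P(k_j)>\frac12(\min(s_j,t_j)+\max(s_j,t_j))>1$.  So there is an
  $F \in O$ below $P$.  The sets
  \[
    \cW_1=\{B \mid F(\chi_{B \cap U})>\tfrac14\}, \qquad
    \cW_2=\{B \mid F(\chi_{B \cap V})>\tfrac14\}
  \]
  are open neighborhoods of $U$ and $V$.  Given
  $B \in \cW_1 \cap \cW_2$, let $g=\chi_{B \cap U}+\chi_{B \cap V}$.
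  Then $P(g) \geq F(g)>\frac12$, while $g(x) \leq 1$ and $g(y) \leq 1$.
  Hence $P_\cW(g)>0$, that is, $\{g>0\} \in \cW$.  Since
  $\{g>0\} \subseteq B$, we have $B \in \cW$.  Therefore
  $\cW \in \cF(U,V)$.
\end{proof}

\begin{thm}[Range of the second isomorphism]
  \label{thm:iso}
  For every $X$ and $\rast$, the following are equivalent:
  \begin{enumerate}
  \item $\Lr X$ is locally convex and topological;
  \item $\Lr X$ is locally convex and $X$ has continuous unions;
  \item $\supX \colon \HP X \to \PP X$ is a homeomorphism and $\Open X$
    is sober.
  \end{enumerate}
\end{thm}
\begin{proof}
  $(1) \limp (2)$ holds because $U \cup V=\{\chi_U+\chi_V>0\}$, and
  $(2) \limp (1)$ is Proposition~\ref{prop:poly}~(2).

  $(2) \limp (3)$.  The map $\supX$ is a homeomorphism by
  Fact~\ref{fact:basic}, Theorem~\ref{thm:bij} and
  Lemma~\ref{lem:cont}.  We have seen that continuous unions make
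  $\Open X$ sober.

  $(3) \limp (2)$.  Local convexity comes from Theorem~\ref{thm:bij}.
  Let $\cW$ be an open neighborhood of $U \cup V$.  If $U$ and $V$ are
  comparable, then $\cW \in \cF(U,V)$ trivially.  Otherwise, the filter
  $\cF(U,V)$ is Scott-open by Lemma~\ref{lem:filter}.  Its intersection
  is the set of open supersets of $U \cup V$, which is contained in
  $\cW$.  By the Hofmann--Mislove theorem in the sober space $\Open X$,
  $\cW \in \cF(U,V)$.
\end{proof}

In two situations, local convexity does everything.

\begin{corollary}
  \label{corl:regular}
  \begin{enumerate}
  \item If $X$ is regular, then the second isomorphism holds on $X$ if
    and only if $\Lr X$ is locally convex.
  \item For any $X$, it holds on all the spaces $k \odot X$, $k \geq 1$,
    if and only if all the cones $\Lr (k \odot X)$ are locally convex.
  \end{enumerate}
\end{corollary}
\begin{proof}
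  By Theorems~\ref{thm:bij} and~\ref{thm:iso}, we only have to derive
  continuity of unions from local convexity.  Let $\cW$ be an open
  neighborhood of $U \cup V$.

  (1) This step is essentially the result of \cite{DJM} that regular
  infraconsonant spaces are compactly splittable.  By regularity, there
  are open sets $U_0$ and $V_0$ with $\overline{U_0} \subseteq U$,
  $\overline{V_0} \subseteq V$ and $U_0 \cup V_0 \in \cW$.
  Lemma~\ref{lem:meet} gives an open neighborhood $\cN$ of $X$ such
  that $B_1 \cap B_2 \cap (U_0 \cup V_0) \in \cW$ for all
  $B_1,B_2 \in \cN$.  The sets
  $\{B \mid B \cup (X \diff \overline{U_0}) \in \cN\}$ and
  $\{B \mid B \cup (X \diff \overline{V_0}) \in \cN\}$ are open
  neighborhoods of $U$ and $V$, and their intersection is contained in
  $\cW$.

  (2) Apply Lemma~\ref{lem:meet} in $2 \odot X$ to the neighborhood
  $\{(B,B') \mid B \cup B' \in \cW\}$ of $(U,V)$, and call $\cN$ the
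  resulting set.  If $(B,V)$ and $(U,B)$ are in $\cN$, then
  $(B \cap U) \cup (V \cap B) \in \cW$, so $B \in \cW$.  Hence $X$ has
  continuous unions.  The same applies to each $k \odot X$.
\end{proof}

\section{Which spaces qualify}
\label{sec:spaces}

The classes in the next proposition are those that appear in the study
of sublinear previsions in \cite{Iso}.  Item (1) is known
\cite{LCS,Iso}, but we will need its proof again.  The nested compact
sets of item (3) are adapted from the proofs of consonance in
\cite{DGL,LCS}.

\begin{prop}
  \label{prop:classes}
  \begin{enumerate}
  \item If $X$ is $\odot$-consonant, then $\Lform X$ is locally convex
    and $X$ has continuous unions.
  \item If $X$ is compact and $\Lform X$ is locally convex, then
    $\Lb X$ is locally convex.
  \item If $X$ is LCS-complete, then $\Lb X$ is locally convex.
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) Let $h$, $\cU$ and $\cZ$ be as in Lemma~\ref{lem:chain} and
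  \eqref{eq:Z}.  There are compact sets $Q_j \subseteq U_j$ such that
  $(V_j)_j \in \cZ$ whenever $V_j \supseteq Q_j$ for all $j$.  Then
  $\{g \mid \forall j,\ g>v_j-\delta \text{ on } Q_j\}$ is a convex
  open neighborhood of $h$ inside $\cU$.  Continuity of unions follows
  from consonance of $2 \odot X$, applied to the open sets
  $\{(B,B') \mid B \cup B' \in \cW\}$.

  (2) The sets $\{g \mid g>-M \text{ on } X\}$ are convex and open, and
  they cover $\Lb X$.  Each is a translate of a convex subspace of
  $\Lform X$.

  (3) Write $X=\bigcap_m O_m$, where the $O_m$ form a decreasing
  sequence of open subsets of a locally compact sober space $Y$.  Let
  $h$ be simple, with values $v_0>\cdots>v_k$, and let $\cU$ be an open
  neighborhood of $h$.  Choose $\delta>0$ with $h-\delta \in \cU$.  For
  $j>k$, let $v_j=v_k-(j-k)$.  For all $j \in \nat$, let
  $t_j=v_j-\delta$ and $U_j=\{h \geq v_j\}$.  Given a sequence
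  $\vec A=(A_j)_j$ of open subsets of $Y$, all but finitely many of
  which contain $X$, define $\phi(\vec A) \in \Lb X$ by
  \[
    \phi(\vec A)(x)=\max \{t_j \mid x \in A_j\}.
  \]
  This is Scott-continuous in each $A_j$.  We start with any $\vec A$
  such that $A_j \cap X=U_j$, so that $\phi(\vec A)=h-\delta \in \cU$.

  Let $(j_m)_m$ list each natural number infinitely often.  At step
  $m$, we shrink the set of index $j=j_m$, keeping
  $\phi(\vec A) \in \cU$.  The set $A_j \cap O_m$ has the same trace on
  $X$ as $A_j$, and it is the directed union of the interiors of its
  compact saturated subsets.  We can therefore replace $A_j$ by the
  interior of a compact saturated set $K_m \subseteq A_j \cap O_m$.

  For each $j$, the sets $K_m$ with $j_m=j$ decrease, and their
  intersection $Q_j$ is a compact subset of $U_j$.  Let
  $\cV=\{g \in \Lb X \mid \forall j,\ g>t_j \text{ on } Q_j\}$.  This
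  is convex and contains $h$.  It is open, because a function that is
  bounded from below, and any larger function, satisfies the conditions
  of large index automatically.

  Let $g \in \cV$, and choose $n$ with $g>t_n$ on $X$.  For $j<n$, the
  set $\{g>t_j\}$ is the trace of an open neighborhood of $Q_j$ in $Y$.
  Since $Y$ is sober, that neighborhood contains some $K_m$ with
  $j_m=j$.  At any late enough step, we thus have
  $A_j \cap X \subseteq \{g>t_j\}$ for all $j<n$, and trivially for all
  $j \geq n$.  Hence $g \geq \phi(\vec A)$, and $g \in \cU$.
\end{proof}

\begin{corollary}
  \label{corl:classes}
  The second isomorphism holds, for all three values of $\rast$, on
  LCS-complete spaces, on core-compact spaces, and on compact
  $\odot$-consonant spaces.  If $\rast$ is not ``$1$'', it holds on all
  $\odot$-consonant spaces.
\end{corollary}
\begin{proof}
  Combine Proposition~\ref{prop:classes} with Theorem~\ref{thm:iso}.  A
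  core-compact space has the same lattice of open sets, hence the same
  cones $\Lr X$, as its sobrification, which is locally compact.
\end{proof}

\begin{remark}
  \label{rem:compare}
  Theorem~\ref{thm:iso} and Proposition~\ref{prop:classes}~(2) contain
  \cite[Theorem~7.21]{JP}, and the gain is strict for each $\rast$.  If
  $\Lform X$ is convenient, then its retract $\Open X$ is locally
  compact.  For consonant $X$, this forces $X$ to be locally compact
  \cite[Corollary~11]{JM}.  So the Baire space and infinite-dimensional
  Banach spaces, for example, are covered by
  Corollary~\ref{corl:classes} but not by \cite{JP}.
\end{remark}

We now show that the conditions of Theorem~\ref{thm:iso} are real
restrictions.

\begin{example}[The rationals]
  \label{ex:Q}
  The cone $\Lform \rat$ is not locally convex, so
  $\mathrm{sup}_\rat$ is not surjective for any $\rast$.  This can be
  deduced from Corollary~\ref{corl:regular} and the theorem of He, Dong
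  and Wang that $\Open \rat$ is not sober \cite{HDW}.  Here is a direct
  proof.

  Let $X$ be the set of finite subsets of $\nat$, as a subspace of the
  Cantor space $2^\nat$; it is homeomorphic to $\rat$.  For
  $\vec n=(n_0<\cdots<n_{2r})$, let $D(\vec n)$ be the clopen set of
  those $z \in 2^\nat$ that meet both $[n_{2j},n_{2j+1})$ and
  $[n_{2j+1},n_{2j+2})$ for some $j<r$.  Let $\cW$ consist of the
  $V \in \Open X$ such that $X \diff V \subseteq D(\vec n)$ for some
  $\vec n$.  Clearly $X \in \cW$.
  \begin{enumerate}
  \item $\cW$ is open.  Let $(C_i)_i$ be a filtered family of closed
    subsets of $X$ with $\bigcap_i C_i \subseteq D(\vec n)$.  Taking
    closures in $2^\nat$, the compact set
    $\bigcap_i \overline{C_i} \diff D(\vec n)$ contains only infinite
    sets.  By compactness, we can append two entries to $\vec n$ so
    that all of them meet both new intervals.  For the extended
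    sequence $\vec n'$, the open set $D(\vec n')$ contains
    $\bigcap_i \overline{C_i}$, hence some $C_i$.
  \item Let $\cN$ be an open neighborhood of $X$ in $\Open X$.  If
    $B \in \cN$ and $(y_l)_l$ is a sequence in $X$ converging to an
    infinite set, then $B \diff \{y_l\} \in \cN$ for some $l$.  Indeed,
    the tails of the sequence are closed in $X$ and have empty
    intersection.  Applying this repeatedly to growing intervals, we
    find numbers $u_i$ and non-empty finite sets $y_i$, $y'_i$ with
    $u_i<y_i<y'_i<u_{i+1}$ elementwise, such that
    $B_m=X \diff \{y_i,y'_i \mid i<m\}$ is in $\cN$ for all $m$.
    Applying it once more, we find an $m$ such that
    $X \diff \{x\} \in \cN$, where $x=\{u_0,\dots,u_m\}$.
  \item The set $B_m \cap (X \diff \{x\})$ is not in $\cW$.  Otherwise,
    let $\vec n$ be a witness.  As $x \in D(\vec n)$, there are $j$ and
    $i<m$ with $n_{2j} \leq u_i<n_{2j+1} \leq u_{i+1}<n_{2j+2}$.  The
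    sets $y_i$ and $y'_i$ lie in $[n_{2j},n_{2j+2})$ and belong to
    $D(\vec n)$.  So each has an element less than $n_{2j+1}$ and an
    element at least $n_{2j+1}$.  This contradicts $y_i<y'_i$.
  \end{enumerate}
  Hence the conclusion of Lemma~\ref{lem:meet} fails.  We note that the
  retraction theorem \cite[Theorem~7.20]{JP} is worded for every space.
  Its proof uses the assumptions of \cite[Theorem~7.21]{JP}, and this
  example shows that some assumption is required.
\end{example}

\begin{thm}
  \label{thm:polish}
  Let $X$ be a co-analytic subspace of a Polish space, for instance a
  Borel subspace.  For each $\rast$, the following are equivalent: the
  second isomorphism holds on $X$; $\supX$ is surjective; $X$ is
  Polish.
\end{thm}
\begin{proof}
  By Corollary~\ref{corl:classes} and Theorem~\ref{thm:bij}, it remains
  to show that $X$ is Polish if $\Lform X$ is locally convex.  Let $Z$
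  be a closed subspace of $X$.  Extension by $\infty$ is a continuous
  map $\Lform Z \to \Lform X$ that preserves convex combinations, and
  restriction is a continuous left inverse to it.  So $\Lform Z$ is
  locally convex, and $Z$ is not homeomorphic to $\rat$.  By Hurewicz's
  theorem \cite[Section~21.F]{Kechris}, a co-analytic subspace of a
  Polish space with no closed copy of $\rat$ is Polish.
\end{proof}

The next two examples use two classical spaces, in which all points of
$\nat^2$ are isolated.  We call $\{m\} \times \nat$ the $m$th column.
In the \emph{sequential fan} $\nat^2 \cup \{\alpha\}$, a set containing
$\alpha$ is open if it omits finitely many points from each column.  In
the \emph{metric fan} $\nat^2 \cup \{\beta\}$, a set containing $\beta$
is open if it contains all but finitely many columns.

Both fans are $\odot$-consonant.  The metric fan is Polish.  For the
sequential fan, let $U$ be open in a finite sum of copies, and let
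$\cW$ be an open neighborhood of $U$.  Enumerate the isolated points of
$U$.  Let $Q_m$ consist of the first $m$ of them and, in each copy
whose apex is in $U$, of that apex and the points of $U$ in the first
$m$ columns.  This is compact.  If each $Q_m$ had an open neighborhood
$V_m \notin \cW$, the sets $U \cap \bigcap_{m \geq M}V_m$ would be
open, would increase to $U$, and would not be in $\cW$, which is
impossible.

\begin{example}[Normalization matters]
  \label{ex:fan}
  Let $X$ be the sequential fan.  The cone $\Lform X$ is locally convex
  and topological, and the second isomorphism holds if $\rast$ is not
  ``$1$''.  However, there is a normalized prevision with no normalized
  superlinear prevision below it, namely
  \[
    P(g)=\min\Bigl(g(\alpha),\ \inf_{m \geq 2,\,n \geq 1}
    \max\bigl(g(m,n),\ (1-\tfrac1m)g(\alpha)+\tfrac1m g(n,0)\bigr)\Bigr).
  \]
  \begin{enumerate}
  \item Only Scott-continuity of $P$ needs an argument.  Let $g$ be the
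    supremum of a directed family $(g_i)_i$ in $\Lform X$, and let
    $0 \leq t<t'<P(g)$.  Choose $M$ with $t''=(1-1/M)t'>t$, and $i$
    with $g_i(\alpha)>t'$.  For $g_i$, all terms with $m \geq M$ are at
    least $t''$, and so are all but finitely many terms with $m<M$.
    Increasing $g_i$ takes care of the rest, so $P(g_i) \geq t''>t$.
  \item Let $F$ be normalized and superlinear, and let $e_{m,n}$ be the
    characteristic map of $\{(m,n)\}$.  There is an $m \geq 2$ such
    that $F(\frac12-2e_{m,n})>0$ for all $n$.  Otherwise, choose a
    counterexample $n_m$ for each $m$.  The sets
    $Z_M=\{(m,n_m) \mid m \geq M\}$ are closed, the maps
    $\frac12-2\chi_{Z_M}$ increase to $\frac12$, and $F$ is at most $0$
    on all of them, which is impossible.  In the same way, the closed
    sets $\{(n,0) \mid n \geq N\}$ yield an $n \geq 1$ with
    $F(\frac12-2me_{n,0})>0$.  For $g=1-2e_{m,n}-2me_{n,0}$, we obtain
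    $F(g)>0$ by superlinearity, while $P(g) \leq -1$.  So
    $F \not\leq P$.
  \end{enumerate}
  By Theorem~\ref{thm:bij}, $\Lb X$ is not locally convex.
\end{example}

\begin{example}[A bijection that is not a homeomorphism]
  \label{ex:two}
  Glue the two fans along $\nat^2$.  We obtain a $T_1$ space
  $X=\nat^2 \cup \{\alpha,\beta\}$ in which $U=X \diff \{\beta\}$ and
  $V=X \diff \{\alpha\}$ are open copies of the fans.  The example is
  in the spirit of the non-consonant sums of Nogura and Shakhmatov
  \cite{NS}.  Every open set that contains both apexes is cofinite and
  compact; in particular $X$ is compact.
  \begin{enumerate}
  \item $\Lform X$ is locally convex.  Consider the level sets $U_j$ of
    a simple function.  Those that contain both apexes are compact, and
    for them we take $Q_j=U_j$.  The others form a chain, so they all
    lie in $U$ or all lie in $V$.  We freeze the former coordinates in
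    \eqref{eq:Z}, and use $\odot$-consonance of the relevant fan to
    find the remaining sets $Q_j$.  We conclude as in
    Proposition~\ref{prop:classes}~(1).  By item (2) of that
    proposition and Theorem~\ref{thm:bij}, $\supX$ is bijective for
    each $\rast$.
  \item The second isomorphism fails for each $\rast$.  Otherwise,
    apply Lemma~\ref{lem:filter} to
    $\cN=\{B \mid \alpha,\beta \in B\}$.  The intersection $W$ of the
    resulting finite family is cofinite, compact and open.  Hence
    $\{B \mid B \supseteq W\}$ is open, and it is in $\cF(U,V)$.  By
    consonance of the fans, there are compact sets $Q_1 \subseteq U$
    and $Q_2 \subseteq V$ such that every open neighborhood of
    $Q_1 \cup Q_2$ contains $W$.  As $X$ is $T_1$,
    $W \subseteq Q_1 \cup Q_2$.  But $Q_1$ meets only finitely many
    columns, and $Q_2$ meets each column in a finite set, so
    $Q_1 \cup Q_2$ is not cofinite.
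  \end{enumerate}
\end{example}

\begin{example}[Spaces built from submeasures]
  \label{ex:block}
  Let $I_1,I_2,\dots$ be disjoint finite sets.  Let $\varphi_n$ be a
  monotonic subadditive set function on $I_n$ with
  $\varphi_n(\emptyset)=0$ and $\varphi_n(I_n)=1$; we write
  $\varphi_n(Z)$ for $\varphi_n(Z \cap I_n)$.  Let
  $X=\{\omega\} \cup \bigcup_n I_n$, where all points but $\omega$ are
  isolated, and a set $V \ni \omega$ is open if
  $\varphi_n(X \diff V) \to 0$.  This space is zero-dimensional and
  Hausdorff.  A neighborhood of $\omega$ meets all but finitely many
  $I_n$, so
  \[
    \cW=\{V \in \Open X \mid \omega \in V \text{ and } V
    \text{ meets every } I_n\}
  \]
  is open in $\Open X$.

  For a simple $h \in \Lform X$ with $c=h(\omega)$, let
  $\cV(h,\epsilon,N)$ be the set of $g \in \Lform X$ such that
  $g>h-\epsilon$ on $\{\omega\} \cup I_1 \cup \cdots \cup I_N$, and
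  $\varphi_n(\{g \leq c-\epsilon\})<\epsilon$ for all $n>N$.  It
  contains $h$ for large $N$.  It is open: once
  $g(\omega)>c-\epsilon$, the conditions of large index $n$ hold for
  $g$ and all larger maps, and the others involve finitely many points.
  \begin{enumerate}
  \item For every open neighborhood $\cU$ of $h$, there is an
    $\epsilon>0$ such that $\cV(h,\epsilon,N) \subseteq \cU$ for all
    large $N$.  If not, pick $N_m \geq m$ and
    $g_m \in \cV(h,2^{-m},N_m) \diff \cU$ for each $m$.  The set
    $Z_m=\{h \geq c\} \cap \{g_m \leq c-2^{-m}\}$ satisfies
    $\varphi_n(Z_m)<2^{-m}$ for all $n$, and
    $\varphi_n(Z_m) \to 0$ as $n \to \infty$.  So
    $\varphi_n(\bigcup_m Z_m) \to 0$, and
    $\{h \geq c\} \diff \bigcup_m Z_m$ is a neighborhood of $\omega$.
    Let $f_M$ equal $\min(h,\inf_{m \geq M}g_m)$ at isolated points,
    and $(c-2^{-M})^+$ at $\omega$.  Then $f_M$ is lower
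    semicontinuous, $f_M \leq g_M$, and $f_M$ increases to $h$.  So
    some $g_M$ is in $\cU$, a contradiction.
  \item $\Lform X$ is topological, by (1) and the inclusion
    $\cV(h_1,\epsilon,N)+\cV(h_2,\epsilon,N) \subseteq
    \cV(h_1+h_2,2\epsilon,N)$.
  \item \emph{Consonance is not necessary.}  Let $\varphi_n$ be the
    uniform probability on a set $I_n$ of size $n$.  For $\epsilon<1$,
    require that $g>h-\epsilon^2$ on
    $\{\omega\} \cup I_1 \cup \cdots \cup I_N$ and that
    $\int (c-g)^+\,d\varphi_n<\epsilon^2$ for all $n>N$.  This defines
    a convex set, which is open for the same reason as above, and which
    contains $h$ for large $N$.  It is contained in $\cV(h,\epsilon,N)$
    by Markov's inequality.  Hence $\Lform X$ is locally convex, and
    the second isomorphism holds if $\rast$ is not ``$1$''.  On the
    other hand, a set with at most one point in each $I_n$, and not
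    containing $\omega$, is closed and discrete.  So all compact sets
    are finite, and $\cW$ shows that $X$ is not consonant.
  \item \emph{Continuity of addition is not sufficient.}  We use a
    standard nearly pathological submeasure, in the tradition of
    \cite{HC}.  Let $I_n$ be a copy of the set of $n$-element subsets
    of $\{1,\dots,2n\}$, and let $C_i=\{s \in I_n \mid i \in s\}$.  Let
    $\varphi_n(Z)$ be the least number of sets $C_i$ that cover
    $Z \cap I_n$, divided by $n+1$; then $\varphi_n(I_n)=1$.  By (1),
    any convex open neighborhood of the constant $1$ contains all the
    maps $1-\chi_{C_i}$, for $n$ large.  It then contains their average
    $1-\frac12\chi_{I_n}$, so it is not contained in the open
    neighborhood $\{g \mid \{g>\frac12\} \in \cW\}$ of $1$.  Thus
    $\Lform X$ is topological but not locally convex, and $\supX$ is
    not surjective for any $\rast$.
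  \end{enumerate}
\end{example}

\begin{remark}
  The conclusion of Lemma~\ref{lem:meet} at $U=X$ is what Dolecki and
  Mynard call \emph{infraconsonance}.  The space of
  Example~\ref{ex:block}~(3) is therefore completely regular,
  infraconsonant and not consonant.  The existence of such a space is
  asked in \cite[Problem~1.1]{DM}; we are not aware of an earlier
  answer.
\end{remark}

\section{Orthogonals}
\label{sec:orth}

For $A \subseteq \Psup X$, let $A^\perp$ be the set of elements of
$\Psub X$ that are above all elements of $A$.  For
$B \subseteq \Psub X$, let ${}^\perp B$ be the set of elements of
$\Psup X$ that are below all elements of $B$.  Let
$\nim(P)=\{G \in \Psub X \mid G \geq P\}$.  We use two results that
hold on every space \cite[6.4 and 6.8]{JP}: the hyperspace $\QP X$ of
the first isomorphism consists of the sets $\nim(P)$ with
$P \in \PP X$, and each $P$ is the pointwise infimum of $\nim(P)$.

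In \cite[Theorem~8.1]{JP}, both hyperspaces are identified with
families of orthogonals, under the assumptions of the second
isomorphism theorem.  One identification needs no assumption, and the
other needs exactly local convexity.  We leave empty sets out, which
changes nothing unless $\rast$ is ``$1$'' and $X$ is not compact.

\begin{thm}
  \label{thm:orth}
  For every $X$ and $\rast$:
  \begin{enumerate}
  \item the elements of $\HP X$ are the non-empty sets of the form
    ${}^\perp B$;
  \item the sets $A^\perp$ with $A \neq \emptyset$ belong to $\QP X$,
    and they exhaust it if and only if $\Lr X$ is locally convex.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) By Fact~\ref{fact:basic}, each element of $\HP X$ has the form
  $\qus(P)$, and $\qus(P)={}^\perp\nim(P)$ because $P$ is the infimum
  of $\nim(P)$.  Conversely, ${}^\perp B$ is the intersection of the
  sets $\{F \mid F(h) \leq 1\}$, taken over those $h$ such that
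  $G(h) \leq 1$ for some $G \in B$.

  (2) If $A \neq \emptyset$, its pointwise supremum $P_A$ is in
  $\PP X$, and $A^\perp=\nim(P_A)$.  Since $\nim$ is injective,
  $\nim(P)=A^\perp$ if and only if $P=P_A$.  The claim now follows from
  Theorem~\ref{thm:bij}.
\end{proof}

In particular, on the space of Example~\ref{ex:two}, both descriptions
by orthogonals are valid although the second isomorphism is not.

\end{document}
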